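\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\dist}{dist}

\title{Forcing numbers and alternating cycles of non-bipartite plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a perfect matching $M$ of a plane bipartite graph $G$, the forcing number $f(G,M)$ equals the maximum number $c(M)$ of disjoint $M$-alternating cycles, and the anti-forcing number $af(G,M)$ equals the maximum number $c'(M)$ of compatible ones. We study what remains of these minimax theorems when odd faces are allowed. For a 2-connected cubic plane graph with $q$ odd faces, we prove that both hold up to a factor $1+O(q^4)$. In particular, they hold up to an absolute constant for all fullerenes. No constant works for all planar graphs: we construct 3-connected cubic planar graphs on $n$ vertices with $f(G,M)\ge(\log_2 n)^{1/10}c(M)$, and subdivisions of them with the same gap between $af(G,M)$ and $c'(M)$. Finally, computing $f(G,M)$ or $af(G,M)$ is NP-hard for planar graphs of maximum degree three.
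\end{abstract}

\section{Introduction}

All graphs are finite, and they are simple apart from some auxiliary duals and contractions. Plane graphs are drawn on the sphere. A perfect matching of a graph $G$ is a set of disjoint edges covering $V(G)$.

In a molecular graph the perfect matchings are the Kekul\'e structures. Klein and Randi\'c \cite{KR} asked how many double bonds must be prescribed in order to determine such a structure, and Harary et al.\ \cite{HKZ} named this quantity the forcing number. Vuki\v{c}evi\'c and Trinajsti\'c \cite{VT} prescribed single bonds instead. Lei, Yeh and Zhang \cite{LYZ} introduced the corresponding number for an individual perfect matching. See \cite{survey} for a survey.

Let $M$ be a perfect matching of $G$. A set $S\subseteq M$ is a {\em forcing set} if $M$ is the only perfect matching containing $S$. A set $S\subseteq E(G)\setminus M$ is an {\em anti-forcing set} if $M$ is the only perfect matching of $G-S$. The least sizes of such sets are the {\em forcing number} $f(G,M)$ and the {\em anti-forcing number} $af(G,M)$. A cycle is {\em $M$-alternating} if every second edge of it lies in $M$.

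\begin{lemma}\label{hit}{\rm\cite{AMM,Riddle,LYZ}}
A subset of $M$ (resp.\ of $E(G)\setminus M$) is a forcing (resp.\ anti-forcing) set if and only if it meets every $M$-alternating cycle.
\end{lemma}

Two $M$-alternating cycles are {\em compatible} if all their common edges belong to $M$. Let $c(M)$ and $c'(M)$ be the largest numbers of pairwise disjoint and of pairwise compatible $M$-alternating cycles. Clearly $c(M)\le c'(M)$, and Lemma \ref{hit} gives $c(M)\le f(G,M)$ and $c'(M)\le af(G,M)$.

\begin{thm}\label{PK}{\rm\cite{PK}}
If $G$ is planar and bipartite, then $f(G,M)=c(M)$.
\end{thm}

\begin{thm}\label{LYZ}{\rm\cite{LYZ}}
If $G$ is planar and bipartite, then $af(G,M)=c'(M)$.
\end{thm}

Both results rest on the theorem of Lucchesi and Younger \cite{LY}, and both come with polynomial algorithms. They apply to every benzenoid but to no {\em fullerene}, that is, to no 3-connected cubic plane graph whose faces are twelve pentagons and some hexagons. Already the dodecahedron has a perfect matching with $c'(M)\le3$ and $af(G,M)\ge4$ \cite{LYZ}. This raises the question of how much of the two theorems survives in the presence of odd faces.

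One might expect a constant factor in every planar graph. Such a bound holds for undirected cycles, for directed cycles, and more generally for every uncrossable family of cycles \cite{STV}. However, alternating cycles cannot be uncrossed, as $K_4$ shows. They are the cycles of a bidirected graph, and Bowler et al.\ \cite{BGGJR} used a vertex of large degree to show that packing and covering by edges can be far apart in that setting. For bipartite graphs without the planarity assumption, $f(G,M)$ is bounded by a function of $c(M)$ \cite{RRST}, while computing $f(G,M)$ or $af(G,M)$ is NP-hard \cite{AMM,DZ,Aoshima}. We know of no earlier bound on the ratio $f(G,M)/c(M)$ for fullerenes, and of no planar examples in which it is unbounded.

In this paper we prove that for a 2-connected cubic plane graph with $q$ odd faces, Theorems \ref{PK} and \ref{LYZ} hold up to a factor $1+O(q^4)$ (Theorem \ref{main}). So they hold up to an absolute constant for all Kekul\'e structures of all fullerenes. We then show that the expectation above is false: $f(G,M)/c(M)$ is unbounded even for 3-connected cubic planar graphs, and $af(G,M)/c'(M)$ is unbounded for planar graphs of maximum degree three (Theorem \ref{gap}). Finally we prove that both numbers are NP-hard to compute in the latter class (Theorem \ref{np}).

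\section{Alternating cycles and odd faces}

We begin with a way to transfer examples from forcing to anti-forcing.

\begin{lemma}\label{sub}
Let $G^\circ$ arise from $G$ by replacing every edge of $M$ with a path of length three, and let $M^\circ$ consist of the end edges of these paths. Then $af(G^\circ,M^\circ)=f(G,M)$ and $c'(M^\circ)=c(M)$.
\end{lemma}

\begin{proof}
The alternating cycles of the two graphs correspond to each other. Two $M$-alternating cycles meet if and only if they share an edge of $M$. Their counterparts then share the middle edge of a new path, which is not in $M^\circ$. Hence $c'(M^\circ)=c(M)$. The forcing sets of $M$ correspond to the anti-forcing sets of $M^\circ$ that consist of middle edges. In any anti-forcing set, an old edge $xy$ may be replaced by the middle edge of the new path at $x$. This gives the other equality.
\end{proof}

From now until the end of Section 3, $G$ is a 2-connected cubic plane graph with $q$ odd faces, and $M$ is a perfect matching of $G$. The number $q$ is even. By Kotzig's theorem a connected graph with a unique perfect matching has a bridge (see \cite{LP}), so $c(M)\ge1$.

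Let $D$ be the plane dual of $G$ with the edges dual to $M$ removed. It is the dual of the connected 4-regular multigraph $G/M$, so it is connected and bipartite. We identify the vertices of $D$ with the faces of $G$, and all distances are measured in $D$. Two faces with a common vertex are at distance at most two. The points at which the odd faces are drawn as vertices of $D$ are the {\em marked points}.

A {\em join} is a set of edges of $D$ whose vertices of odd degree are exactly the odd faces. Let $b(M)$ be the least size of a join. A cycle of $G$ is odd if and only if it encloses an odd number of marked points. Therefore deleting the edges of $G$ crossed by a join leaves a bipartite graph, as in Hadlock's algorithm for maximum cuts \cite{Hadlock}.

\begin{lemma}\label{add}
$f(G,M)\le c(M)+b(M)$ and $af(G,M)\le c'(M)+b(M)$.
\end{lemma}

\begin{proof}
Let $J\subseteq E(G)\setminus M$ be the set of edges crossed by a minimum join. Apply Theorems \ref{PK} and \ref{LYZ} to $G-J$. Add $J$ to the resulting anti-forcing set. To the resulting forcing set add, for each edge of $J$, one adjacent edge of $M$. Now use Lemma \ref{hit}.
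\end{proof}

To compare $b(M)$ with $c(M)$ we use Thurston's height function \cite{Thurston}, which exists only locally when $q>0$. Replace each edge of $M$ by two parallel copies with a narrow {\em gap} between them. At each vertex, connect each of the two edges not in $M$ to the nearer copy. This produces pairwise disjoint simple closed curves, called {\em strands}. A strand follows a closed $M$-alternating walk, and this walk is a cycle unless the strand uses both copies of some edge.

Consider the double cover of the sphere branched at the marked points. The lift of $G$ is bipartite, and the covering involution exchanges its two colours. Direct the lifted edges of $M$ from white to black and the other edges from black to white. This directs the lifted strands. The two copies of an edge of $M$ run the same way, and the involution reverses all directions.

A disc without marked points lifts to the cover, so the strands in it receive directions. On such a disc there is a {\em height function}, which is locally constant off the strands and increases by one when a strand is crossed from its right to its left. It is unique up to a sign and an additive constant. The mean of the heights on the two sides of a strand is constant along each piece of that strand in the disc, and is called its {\em level}. The two copies of an edge of $M$ have levels differing by one.

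A function $h$ on faces is {\em graded} at a vertex $v$ if the three faces at $v$ have values $t,t+1,t+2$, and the edge of $M$ at $v$ separates the faces with values $t$ and $t+2$. A height function is graded at every vertex inside its disc. A step along an edge of $D$ is {\em upward} or {\em downward} according as $h$ increases or decreases.

\begin{lemma}\label{climb}
Let $x$ be a face, and let $U_j$ be the set of faces reached from $x$ by paths of $D$ with at most $j$ downward steps. Suppose that $U_{2k-2}$ is not the set of all faces and that $h$ is graded at every vertex of every face in $U_{2k-2}$. Then the boundaries of the faces in $U_{2k-2}$ contain $k$ disjoint $M$-alternating cycles.
\end{lemma}

\begin{proof}
Let $j\le 2k-2$, and let $v$ be a vertex on the boundary of the union of the faces in $U_j$. Since $U_j$ is closed under upward steps, it contains the highest face at $v$ and not the lowest. So this boundary contains the edge of $M$ at $v$ and exactly one other edge at $v$. It is therefore a nonempty union of disjoint $M$-alternating cycles. All three faces at $v$ lie in $U_{j+2}$. Hence the boundaries obtained for $j=0,2,\ldots,2k-2$ are disjoint.
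\end{proof}

We shall also use the following elementary fact.
\begin{equation}\label{tree}
\parbox{0.85\textwidth}{A tree with at least one edge and at most $r$ vertices of degree at most two has at most $2r-3$ edges.}
\end{equation}

\section{Cubic plane graphs with few odd faces}

Our main result extends both minimax theorems to cubic plane graphs. For $q=0$ it gives back the two equalities. We have not tried to optimize the constant.

\begin{thm}\label{main}
Let $G$ be a 2-connected cubic plane graph with $q$ odd faces, let $M$ be a perfect matching of $G$, and put $\kappa=3\cdot10^5q^4$. Then $b(M)\le\kappa\,c(M)$. Consequently
$$c(M)\le f(G,M)\le(1+\kappa)c(M),\qquad c'(M)\le af(G,M)\le(1+\kappa)c'(M).$$
\end{thm}

We may assume that $q\ge2$. Write $c=c(M)$ and $R=10^4q^2c$. For a face $x$, let $B(x)$ be the subgraph of $D$ induced by the faces at distance at most $R$ from $x$. A cycle of $D$ is {\em separating} if it passes through no odd face and has odd faces on both sides.

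The proof needs two lemmas. In the first we cut the strands along a path and sort the pieces into parallel classes, as is customary for curves carried by a train track \cite{PH}. We then reroute inside each class so that the pieces close up into many cycles.

\begin{lemma}\label{ball}
For every face $x$, the graph $B(x)$ contains an odd face or a separating cycle of length at most $2R+1$.
\end{lemma}

\begin{proof}
Suppose not. The fundamental cycles of a breadth-first search tree of $B(x)$ have length at most $2R+1$ and generate its cycle space. So no cycle of $B(x)$ separates two marked points, and each bounds a disc without marked points. Hence heights can be continued consistently along the paths of $B(x)$. The resulting function $h$ is graded at all vertices of the faces within distance $R-2$ of $x$. Put $N=R/8=1250q^2c$.

\medskip\noindent{\bf Claim 1.} $D$ has a path $I$ starting at $x$ with $N$ steps, of which at most $2c$ are downward.

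\medskip
Otherwise $U_{2c}$ lies within distance $N$ of $x$, and Lemma \ref{climb} gives $c+1$ disjoint alternating cycles. This proves the claim.

The curve $I$ meets the strands in $N$ points, called {\em crossings}. They lie on distinct edges outside $M$. A crossing is {\em good} if its step is upward and no other crossing has the same level. A level crossed downward $r$ times is crossed at most $2r+1$ times in all. So at most $6c$ crossings are not good.

Cut the sphere along $I$. We get a closed disc $\Sigma$, whose boundary consists of the two sides of $I$. The strands that meet $I$ fall into $N$ disjoint {\em arcs} of $\Sigma$. An arc is {\em trivial} if one of the two parts into which it divides $\Sigma$ has no marked point. It is {\em regular} if it is not trivial and both its ends are at good crossings.

\medskip\noindent{\bf Claim 2.} At most $18c$ arcs are not regular.

\medskip
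At most $12c$ arcs have an end that is not good. Consider a trivial arc with good ends. The part without marked points that it cuts off has a height function, which we may take to agree with $h$ along the boundary of $\Sigma$. So the ends of the arc have the same level, and they are the two copies of one crossing. Thus the arc is a whole strand, and it bounds a disc of the sphere that contains one end of $I$ and no marked point.

The discs of this kind around one end of $I$ are nested. In the largest of them all the strands in question have distinct levels. Apart from the outermost one, these strands therefore follow alternating cycles, and two of these cycles are disjoint if their levels differ by an even number. So there are at most $2c+1$ such strands around each end of $I$. Since $4c+2\le6c$, the claim follows.

Call two regular arcs {\em parallel} if the part of $\Sigma$ between them contains no marked point and neither end of $I$. Since regular arcs are not trivial, this is an equivalence relation and each class is linearly ordered. One arc from each class divides $\Sigma$ into regions that form a tree. Every region of degree at most two contains a marked point or an end of $I$. By \eqref{tree} there are at most $2q+1\le3q$ classes.

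The closed region between the two extreme arcs of a class is a {\em ribbon}. It meets the boundary of $\Sigma$ in two segments, its {\em ends}, each lying on one side of $I$. The ribbons are pairwise disjoint in $\Sigma$ and contain no marked points.

A crossing is {\em useful} if the arcs on both sides of it are regular. By Claim 2 at most $36c$ crossings are not useful. Put two useful crossings in the same {\em group} if they lie in the same ribbon end on the left of $I$ and in the same ribbon end on the right. Each group is an interval in the sequence of useful crossings. The number of groups is at most the number of ribbon ends, hence at most $6q$. A group is {\em large} if it has at least $13c$ members.

\medskip\noindent{\bf Claim 3.} There are numbers $y(\Gamma)\in\{0,1,2\}$ for the large groups $\Gamma$, not all zero, such that for every ribbon the sums of $y(\Gamma)$ at its two ends are equal.

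\medskip
At most $36c+78qc\le96qc$ crossings lie outside the large groups. Following a strand from one crossing to the next defines a permutation of the $2N$ pairs consisting of a crossing and a direction. Since $(12q+1)\cdot96qc<N$, some strand can be followed through $12q+1$ successive crossings that all lie in large groups. There are at most $12q$ pairs consisting of a group and a direction, so one of them is repeated. Take a shortest stretch between two equal pairs, and let $y(\Gamma)$ count its visits to $\Gamma$, omitting the last visit. Then $y(\Gamma)\le2$. Each passage through a ribbon contributes one at each of its ends, which proves the claim.

Put $k=2c+1$, so that $4k+1\le13c$. In each large group $\Gamma$ choose $ky(\Gamma)$ crossings, no two consecutive in $\Gamma$ and none first or last in $\Gamma$.

\medskip\noindent{\bf Claim 4.} In every ribbon, the chosen crossings at one end can be joined to those at the other end by disjoint $M$-alternating paths. These paths use only edges of $M$ whose gaps lie in the ribbon.

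\medskip
Let $A$ and $A'$ be the sets of chosen crossings at the two ends. By Claim 3 they have the same size. Take all arcs and closed strands in the ribbon except its two extreme arcs. Contract each edge of $M$ that they use, together with its copies and its gap, to a vertex. Since the ribbon has no marked point, its strands can be directed, and we obtain a plane digraph $H$. The ends of the arcs are vertices of degree one. At every other vertex the indegree equals the outdegree and is at most two. Directed paths of $H$ are alternating paths of $G$ of the required kind.

All regular arcs of the ribbon run the same way, because their crossings at one end are all upward. Say they run from the end containing $A$ to the end containing $A'$. An arc has constant level, so it is a path of $H$. Any two arcs starting in $A$ have another regular arc between them, so they are disjoint in $H$. The same holds for the arcs ending in $A'$.

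If the claim fails, then by Menger's theorem a set $Z$ of fewer than $|A|$ vertices meets all directed paths from $A$ to $A'$. Some arc $\alpha$ starting in $A$ and some arc $\alpha'$ ending in $A'$ avoid $Z$. Let $S$ be the set of vertices reachable from $A$ in $H-Z$. Then $S$ contains $\alpha$ and is disjoint from $\alpha'$. At most $2|Z|\le2N$ edges leave $S$. Since $H$ has at most $N$ sinks, at most $3N$ edges enter $S$.

So $\alpha$ and $\alpha'$ are separated by an undirected cut of at most $5N$ edges. By planar duality, some curve runs between $\alpha$ and $\alpha'$ from one end of the ribbon to the other and crosses at most $5N$ edges of $G$, none of them in $M$. Like $\alpha$, it has marked points on both sides in $\Sigma$. It stays within distance $6N<R$ of $x$. Together with a segment of $I$ it therefore yields a cycle of $B(x)$ that separates two marked points. This contradiction proves the claim.

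The gap of an edge of $M$ lies in at most one ribbon. Hence the paths of Claim 4, taken over all ribbons, form disjoint $M$-alternating cycles. Label the chosen crossings along $I$ periodically by $1,\ldots,k$. Each ribbon end contains a whole number of periods, and disjoint paths through a ribbon preserve the order. So each path joins a label $j$ to the label $j$ or $k+1-j$. We obtain at least $(k+1)/2=c+1$ cycles, a contradiction.
\end{proof}

The second lemma excludes a long annulus with short boundaries around an odd number of odd faces.

\begin{lemma}\label{annulus}
Put $\ell=2R+1$. Let $K_1$ and $K_2$ be separating cycles of length at most $\ell$, at distance at least $6\ell$ from each other and with no odd face between them. Then each side of $K_1$ contains an even number of odd faces.
\end{lemma}

\begin{proof}
Suppose not. The closed annulus between $K_1$ and $K_2$ then lifts to a single annulus in the double cover. The involution $\sigma$ preserves the homotopy class of its core curve and reverses the strands. So the signed number of strands crossing this curve is zero, and the lifted annulus has a height function $h$. The sum $h+h\circ\sigma$ is constant, and we normalize it to be zero. A path between the two lifts of a face projects to a closed walk of $D$, which has even length. Hence $h$ takes integer values.

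Thus $g=|h|$ is a function on the faces of the annulus, and it changes by exactly one at each step. Going once around $K_i$ changes $h$ to $-h$, so $g\le\ell/2$ on $K_1\cup K_2$. If a face has $g\ge2$ and is at distance at least three from $K_1\cup K_2$, then $g$ is graded at all its vertices. Call a face of the annulus {\em deep} if it is at distance at least $\ell$ from $K_1\cup K_2$.

\medskip\noindent{\bf Claim 1.} Every deep face $x$ has $g(x)\le2c+1$.

\medskip
Suppose $g(x)\ge2c+2$. Along a path from $x$ with at most $2c$ downward steps we always have $g\ge2$, and after $n$ steps we have $g\ge n-4c+2$. Such a path cannot come within distance two of $K_1\cup K_2$, because that needs $n\ge\ell-2$ and $g\le\ell/2+2$. So Lemma \ref{climb} gives $c+1$ disjoint alternating cycles, a contradiction.

\medskip\noindent{\bf Claim 2.} Let $y$ be a face of the annulus at distance at least $2\ell$ from $K_1\cup K_2$, with $g(y)\ge1$. Then there are an integer $a\ge1$ and a face $x$ with $\dist(x,y)\le4(a-1)$ such that the faces within distance $3a$ of $x$ carry at least $a/3$ disjoint alternating cycles.

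\medskip
Choose a deep face $x$ maximizing $g(x)-\dist(x,y)/4$, and put $a=g(x)$. Comparing with $y$ and using Claim 1, we get $\dist(x,y)\le4(a-1)\le8c$. Since $\ell\ge20c$, all faces within distance $3a+3$ of $x$ are deep. Every deep face $z$ satisfies
$$g(z)\le a+\dist(x,z)/4.$$

If $a=1$, then every step from $x$ is downward. So the lift of $x$ with $h=1$ is the highest face at each of its vertices, and the boundary of $x$ is an alternating cycle.

Let $a\ge2$. A path from $x$ with $n$ steps, of which $j\le a-2$ are downward, keeps $g\ge2$. As long as it stays deep it satisfies $n-2j\le n/4$. So it has fewer than $3a$ steps. Lemma \ref{climb} now gives $\lfloor a/2\rfloor\ge a/3$ cycles, and the claim is proved.

Write $d(z)=\dist(z,K_1)$, and take a shortest path from $K_1$ to $K_2$. For each integer $i$ with $2\ell\le i<3\ell$, one of its two faces with $d=i$ and $d=i+1$ has $g\ge1$. Claim 2 gives a pair $(x,a)$ such that $i$ lies in the interval $[d(x)-4a,\,d(x)+4a]$. Among these intervals we can choose pairwise disjoint ones that cover at least $\ell/2$ integers: take every second member of a minimal cover.

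Each chosen interval contains at most $9a$ integers and supplies at least $a/3$ cycles. Faces used for different intervals are at distance at least three, so all these cycles are disjoint. Hence $c\ge\ell/54$, which contradicts the definition of $\ell$.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.}
Suppose that $b(M)>\kappa c=30q^2R$. A minimum join $J$ is an edge-disjoint union of $q/2$ shortest paths of $D$. One of them, say $P$, has length more than $60qR$. Choose $3q$ faces on $P$ at mutual distances at least $20R$. The graphs $B(x)$ around them are disjoint, and at most $q$ of these contain an odd face. By Lemma \ref{ball} we obtain $2q$ disjoint separating cycles of length at most $\ell=2R+1$.

By \eqref{tree}, disjoint separating cycles induce at most $2q-3$ different partitions of the odd faces. So two of our cycles, say $K_1\subseteq B(x_1)$ and $K_2\subseteq B(x_2)$, have no odd face between them. Their distance is at least $18R\ge6\ell$. By Lemma \ref{annulus}, each of the two discs outside the annulus between them contains an even number of odd faces.

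Let $P'$ be the part of $P$ between $x_1$ and $x_2$ that lies outside $B(x_1)\cup B(x_2)$. It has at least $18R-2$ edges. It can be extended to $K_1$ without meeting $K_2$, and to $K_2$ without meeting $K_1$, so it lies in the annulus.

Delete from $J$ all edges inside the annulus. The vertices whose degree now has the wrong parity lie on $K_1\cup K_2$, and each of the two cycles contains an even number of them. So we can restore a join by taking the symmetric difference with some edges of $K_1\cup K_2$. The new join has at most $|J|-(18R-2)+2\ell<|J|$ edges, a contradiction.

Thus $b(M)\le\kappa c(M)\le\kappa c'(M)$, and Lemma \ref{add} completes the proof.\hfill$\square$

\begin{cor}\label{full}
There is an absolute constant $C$ such that $f(G,M)\le C\,c(M)$ and $af(G,M)\le C\,c'(M)$ for every perfect matching $M$ of every fullerene $G$.
\end{cor}

Theorem \ref{main} also gives lower bounds on forcing numbers. Every Kekul\'e structure of a fullerene has forcing number at least three \cite{ZYS}. The fullerene with $n=60k^2$ vertices and full icosahedral symmetry cannot be made bipartite by deleting fewer than $\sqrt{12n/5}$ edges \cite{FKS}. So each of its Kekul\'e structures has $\Omega(\sqrt n)$ disjoint alternating cycles, and hence forcing number $\Omega(\sqrt n)$.

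\section{Some classes with many odd faces}

\subsection{Capped tubes}

We now show that the factor in Theorem \ref{main} has to grow with $q$.

\begin{thm}\label{gap}
For infinitely many $n$ there is a 3-connected cubic planar graph $G$ with $n$ vertices and a perfect matching $M$ such that
$$f(G,M)\ge(\log_2n)^{1/10}\,c(M).$$
Likewise, for infinitely many $n$ there is a planar graph $G$ with $n$ vertices and maximum degree three, and a perfect matching $M$, such that $af(G,M)\ge(\log_2n)^{1/10}c'(M)$.
\end{thm}

The graphs are hexagonal tubes closed by chords. Let $m\ge4$ be even, and let $P$ and $Q$ be non-crossing perfect matchings of $\{1,\ldots,m\}$. Put $t=m^2$. For $0\le i\le t$ take a {\em ring}, that is, a cycle $a_{i,1}b_{i,1}a_{i,2}b_{i,2}\cdots a_{i,m}b_{i,m}$. Add the {\em rungs} $b_{i,j}a_{i+1,j}$ for $i<t$, the {\em bottom chords} $a_{0,j}a_{0,j'}$ for $\{j,j'\}\in P$, and the {\em top chords} $b_{t,j}b_{t,j'}$ for $\{j,j'\}\in Q$. The resulting graph $G(P,Q)$ is cubic and planar. Its faces are bounded by cycles and no two share more than one edge, so it is 3-connected. Let $M$ consist of the rungs and the chords.

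Every ring edge joins an $a$-vertex to a $b$-vertex. So an alternating cycle can change its vertical direction only at a chord. After its chords are deleted, it falls into paths that run from ring $0$ to ring $t$.

\begin{lemma}\label{tube}
$f(G(P,Q),M)=m/2$.
\end{lemma}

\begin{proof}
The top chords form a forcing set. Conversely, let $S\subseteq M$ with $|S|<m/2$. Call the path $a_{0,j}b_{0,j}a_{1,j}\cdots b_{t,j}$ {\em column $j$}. Some bottom chord avoids $S$ together with its two columns, and so does some top chord. Moreover, there are more than $2m$ consecutive rings with no rung of $S$ between them.

Follow the two columns of the bottom chord up to these rings. In each ring a path may stay in column $j$ or move to column $j-1$, modulo $m$. By moving only one of the two paths, we can give their cyclic difference any nonzero value within $m$ rings. By then moving both, we reach the two columns of the top chord within $m$ more rings. The paths stay disjoint, and we obtain an alternating cycle that avoids $S$.
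\end{proof}

It remains to choose $P$ and $Q$ so that $c(M)$ is small. A {\em rainbow} with $2w$ points consists of points $1,\ldots,2w$ on a line and the nested arcs $\{i,2w+1-i\}$. A {\em word} is a finite sequence of rainbows placed side by side, and its length is its number of points. For a word $W$, let $\overline W$ be its reverse and $W^\infty$ its two-way infinite repetition.

Let $X$ and $Y$ be intervals of points in two such infinite words. A {\em gluing} of $X$ and $Y$ is obtained by choosing equally many arcs inside $X$ and inside $Y$, and identifying their ends in increasing order. We draw the arcs of $X$ above a line and those of $Y$ below it. They form closed curves, called {\em loops}; such a picture is known as a meandric system. Deleting some loops leaves a gluing. The {\em weight} of a gluing is $\sum_C1/|C|$, where $C$ ranges over its loops and $|C|$ is the number of points on $C$.

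Fix an integer $d\ge1$ and put $\lambda=2^{d+7}$. Let $e_0=1$ and $e_i=4e_{i-1}+1$. For $s\ge1$ we define words $W_i(s)$ of length $\lambda^{s+e_i-1}$, all of whose rainbows have at least $\lambda^s$ points. The word $W_0(s)$ is one rainbow with $\lambda^s$ points. For $i\ge1$, the word $W_i(s)$ consists of four {\em blocks} of equal length, of {\em types} $0,1,2,3$ in this order. The block of type $j$ is filled with copies of $W_{i-1}(s+je_{i-1})$, and the length of this word is the {\em period} of the type. If $W_i(s)$ has length $p$, then:
\begin{itemize}
\item[(a)] every period is at most $p/\lambda$;
\item[(b)] if $j<j'$, then the number of points in a rainbow of type $j'$ is at least $\lambda$ times the period of type $j$.
\end{itemize}

When such a word is glued to its reverse, blocks of the same type can face each other on only half of the length. Elsewhere a loop has to run through a large rainbow, and this doubles its size. The next lemma makes this precise. Put $\rho_i=\frac14(3/4)^i+88/\lambda$. Then $\rho_i\le1$, $\rho_i=\frac34\rho_{i-1}+22/\lambda$ and $\rho_d\le(3/4)^d$.

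\begin{lemma}\label{weight}
Let $W=W_i(s)$ have length $p$. Every gluing of an interval $X$ of $W^\infty$ and an interval $Y$ of $\overline W{}^\infty$ has weight at most $\rho_i(|X|+|Y|)+p$.
\end{lemma}

\begin{proof}
Put $L=|X|+|Y|$. We use induction on $i$. The weight is always at most $L/8$, which settles $i=0$. Let $i\ge1$ and $\rho=\rho_{i-1}$.

Number the blocks consecutively, so that block $u$ of $W^\infty$ has type $u$ and block $v$ of $\overline W{}^\infty$ has type $3-v$, modulo $4$. A {\em piece} is a maximal run of glued points with the same pair $(u,v)$. The sum $u+v$ increases strictly from one piece to the next, and it ranges over at most $4L/p+3$ consecutive integers. So there are at most $4L/p+3$ pieces.

The arcs on one side of the line that pass a given position belong to one rainbow. By (a), at most $p/\lambda$ arcs pass between two consecutive pieces. Delete all loops containing such arcs. This costs weight at most $p/\lambda$ per piece, and every remaining loop lies in one piece.

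For a piece, let $X'$ and $Y'$ be the shortest intervals of $X$ and $Y$ containing its points, and put $L'=|X'|+|Y'|$. The numbers $L'$ sum to at most $L$.

\medskip\noindent{\bf Case 1.} The two blocks of the piece have the same type.

By induction and (a), the piece has weight at most $\rho L'+p/\lambda$. In this case $u+v\equiv3\pmod4$, so there are at most $L/p+2$ such pieces. Each has $L'\le p/2$. Hence their numbers $L'$ sum to at most $L/2+p$.

\medskip\noindent{\bf Case 2.} The types differ.

Suppose that $X'$ has the larger type; the other case is symmetric. Let $p'$ be the period of the type of $Y'$. By (b), $X'$ meets at most $L'/(\lambda p')+2$ rainbows. For each of them, delete the loops with a lower arc that passes its centre or one of its two ends. These are at most $3p'/2$ loops.

Now fix one such rainbow. The remaining points in its left and right halves are glued to disjoint intervals $Y_1$ and $Y_2$ of $Y'$, and each lower arc stays in one of these intervals. The upper arcs join the points of $Y_1$ in increasing order to those of $Y_2$ in decreasing order. Contracting the upper arcs therefore gives a gluing of $Y_1$ and the reverse of $Y_2$, in which every loop has half as many points as before. By induction, the loops in this rainbow have weight at most $\frac12\bigl(\rho(|Y_1|+|Y_2|)+p'\bigr)$.

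Summing over the rainbows and adding the deleted loops, we find that the piece has weight at most
$$\frac{\rho L'}2+2p'\Bigl(\frac{L'}{\lambda p'}+2\Bigr)\le\frac{\rho L'}2+\frac{2L'}{\lambda}+\frac{4p}{\lambda}.$$

Combining the two cases, the whole gluing has weight at most
$$\frac{\rho L}2+\frac\rho2\Bigl(\frac L2+p\Bigr)+\frac{2L}\lambda+\Bigl(\frac{4L}p+3\Bigr)\frac{5p}\lambda
=\Bigl(\frac34\rho+\frac{22}\lambda\Bigr)L+\Bigl(\frac\rho2+\frac{15}\lambda\Bigr)p.$$
This is at most $\rho_iL+p$.
\end{proof}

\noindent{\em Proof of Theorem \ref{gap}.}
Let $W=W_d(1)$, of length $p=\lambda^{e_d}$, and put $m=\lambda p$. Let $P$ consist of $\lambda$ copies of $W$, and $Q$ of $\lambda$ copies of $\overline W$. Take $c(M)$ disjoint alternating cycles in $G=G(P,Q)$. Their paths from ring $0$ to ring $t$ are disjoint, so they preserve the cyclic order.

Start the cyclic order of $Q$ at the upper end of the path with the smallest lower end. At most $p$ arcs of $Q$ pass this position, and we discard the cycles that use them. The other $k$ cycles are the loops of a gluing of two intervals of length $m$, one in $W^\infty$ and one in $\overline W{}^\infty$. By Lemma \ref{weight} its weight is at most $2m(3/4)^d+p\le3m(3/4)^d$. The loops have at most $m$ points in all, so the Cauchy--Schwarz inequality gives
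$$k^2\le\Bigl(\sum_C|C|\Bigr)\Bigl(\sum_C\frac1{|C|}\Bigr)\le3m^2(3/4)^d.$$
Hence $c(M)\le k+p\le2m(3/4)^{d/2}$. By Lemma \ref{tube},
$$\frac{f(G,M)}{c(M)}\ge\frac14\Bigl(\frac43\Bigr)^{d/2}.$$

The graph has $n=2m(m^2+1)$ vertices, so $\log_2n=O(d\,4^d)$. Since $(4/3)^5>4$, the ratio exceeds $(\log_2 2n)^{1/10}$ for all large $d$. This proves the first statement. The second follows from Lemma \ref{sub}, as $G^\circ$ has $2n$ vertices.\hfill$\square$

\subsection{NP-completeness}

One could still hope for an exact minimax theorem for planar graphs in which other structures replace the alternating cycles. The next result shows that no such theorem can give polynomially checkable certificates, unless $\mathrm{NP}=\mathrm{coNP}$. The vertex gadget is suggested by the reduction of Frederickson and J\'aJ\'a \cite{FJ} for tree augmentation.

\begin{thm}\label{np}
Given a planar graph $G$ of maximum degree three, a perfect matching $M$ and an integer $k$, it is NP-complete to decide whether $f(G,M)\le k$, and also whether $af(G,M)\le k$.
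\end{thm}

\begin{proof}
Both problems are in NP, because uniqueness of a perfect matching can be tested in polynomial time. By Lemma \ref{sub} it suffices to treat $f(G,M)$. We reduce from vertex cover in planar graphs of maximum degree at most three, which is NP-complete \cite{GJ}. Let $H$ be such a graph, with vertex cover number $\tau$.

We first draw a system of touching simple closed curves, called circles. For each vertex $v$ of $H$ draw a circle $Y_v$. Inside it draw two circles $A_v$ and $A'_v$ that touch each other and each touch $Y_v$. Outside it draw a circle $B_v$ that touches $Y_v$ at a third point. The {\em ports} of $v$ are the points $A_v\cap Y_v$ and $A'_v\cap Y_v$, and one further point of $B_v$. For each edge $uv$ of $H$ draw a circle $C_{uv}$ that touches one port of $u$ and one port of $v$ from outside, using each port at most once. Since $H$ is planar, this can be done without crossings.

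Call the touching points and the ports {\em contacts}. Replace each contact lying on at most two circles by an edge of $M$ common to those circles, its {\em key edge}. Replace a contact lying on three circles by a path $p_0p_1\cdots p_5$ with $p_0p_1,p_2p_3,p_4p_5\in M$. Here $Y_v$ and $C_{uv}$ run through the whole path, the inner circle uses only $p_2p_3$, and $p_2p_3$ is the key edge. Finally, each arc of a circle between consecutive contacts becomes an edge outside $M$. We obtain a planar graph $G$ of maximum degree three with a perfect matching $M$, in which every circle is an alternating cycle. We show that $f(G,M)=2|V(H)|+\tau$.

Let $S$ be a forcing set, and let $S_v$ consist of its edges at the contacts of $Y_v,A_v,A'_v,B_v$. Since $A_v$ and $B_v$ are disjoint, $|S_v|\ge2$. Suppose $|S_v|=2$. One edge of $S_v$ lies on $B_v$, and the other must lie on both $A_v$ and $A'_v$. As $Y_v$ is also met, the first edge is at $B_v\cap Y_v$. So $S$ has no edge at a port of $v$. Every circle $C_{uv}$ is met at a port, and therefore the vertices with $|S_v|\ge3$ cover the edges of $H$. Hence $|S|\ge2|V(H)|+\tau$.

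Conversely, let $U$ be a vertex cover of size $\tau$. For $v\in U$ choose the key edges of the three ports of $v$. For $v\notin U$ choose those of $A_v\cap A'_v$ and $B_v\cap Y_v$. Then every circle contains a chosen edge. An alternating cycle that uses an arc also uses the key edges at both ends of that arc. Every circle other than the $Y_v$ has exactly two contacts, so an alternating cycle avoiding the chosen edges can use only arcs of the $Y_v$. It must then be one of the $Y_v$, which is impossible. By Lemma \ref{hit} the $2|V(H)|+\tau$ chosen edges form a forcing set.
\end{proof}

Three questions remain open. The best factor for $f(G,M)/c(M)$ in Theorem \ref{main} is $O(q^4)$, and it is at least $(\log_2q)^{1/10}$ for infinitely many $q$; we do not know its true order. Our examples for the anti-forcing number have vertices of degree two, so $af(G,M)/c'(M)$ might still be bounded for cubic planar graphs. Finally, the graphs in Theorem \ref{np} have many odd faces, and we do not know whether $f(G,M)$ and $af(G,M)$ can be computed in polynomial time for fullerenes.

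\end{document}
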